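\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian stationary Lagrangian spheres]{On Hamiltonian stationary Lagrangian spheres in homogeneous K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simply connected homogeneous K\"ahler surface contains an immersed Hamiltonian stationary Lagrangian sphere if and only if it is not contractible, and that the sphere is then unique. This extends a theorem of Castro, Torralbo and Urbano and corrects its nonexistence part: there are such spheres in $\Sp^2\times\R^2$ and $\Sp^2\times\Hy^2$. In the non-Einstein case we also allow branch points and cone points, and we determine explicitly all the spheres with at most three cone points. This classification fails for four.
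\end{abstract}

\maketitle

\section{Introduction}

Following Oh \cite{O}, a Lagrangian surface in a K\"ahler surface $(M,J,\omega)$ is called \emph{Hamiltonian stationary} if Hamiltonian deformations do not change its area to first order. Let $H$ be its mean curvature vector and define a $1$-form $\alpha$ by $2H=J\alpha^\sharp$. If $\Phi$ is the immersion and $\rho$ the Ricci form of $M$, then
\begin{equation}\label{EL}
d\alpha=-\Phi^*\rho,\qquad d^*\alpha=0 .
\end{equation}
The first equation holds on every Lagrangian surface, and the second is the Euler--Lagrange equation. Schoen and Wolfson \cite{SW} produced solutions by minimizing area, and found that branch points and conical singularities have to be admitted. See \cite{GOR} for a construction of such singularities in $\C^2$.

When $M$ is Einstein, (\ref{EL}) forces an immersed sphere to be minimal. It is then the double cover of $\R P^2$ if $M=\C P^2$ (Yau \cite{Y}), and the graph of an orientation reversing isometry if $M$ is the product of two equal round spheres (Castro and Urbano \cite{CU}). In non-Einstein surfaces, spheres have been obtained by gluing \cite{BR}, but the only classification we know is that of Castro, Torralbo and Urbano \cite[Theorem 1]{CTU}. It states that a product of two complete orientable surfaces of constant curvatures $c_1>c_2$ contains a Hamiltonian stationary Lagrangian sphere only if $c_2>0$, and that there is exactly one in that case.

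Here we solve the problem in every homogeneous K\"ahler surface. We write $\Sigma_c=\{\zeta\in\C:1+c|\zeta|^2>0\}$, with $\infty$ added if $c>0$, for the space form with metric $4|d\zeta|^2/(1+c|\zeta|^2)^2$, and we put
\[
\Sp^2=\C\cup\{\infty\},\qquad k=c_1-c_2 .
\]
Two maps are \emph{congruent} if they differ by a holomorphic isometry of $M$.

\begin{theorem}\label{Th1}
A simply connected homogeneous K\"ahler surface $M$ admits a Hamiltonian stationary Lagrangian immersion of a sphere if and only if it is not contractible, that is, if and only if $M=\C P^2$ or $M=\Sigma_{c_1}\times\Sigma_{c_2}$ with $c_1\ge c_2$ and $c_1>0$. The immersion is unique up to congruence and reparametrization. For $c_1>c_2$, whatever the sign of $c_2$, it is
\begin{equation}\label{Phi0}
\Phi_0(z)=\frac{2}{\sqrt k}\left(\frac{z}{1-|z|^2},\frac{\bar z}{1+|z|^2}\right).
\end{equation}
\end{theorem}

\begin{remark}
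For $c_2>0$ this is the sphere of \cite{CTU}. For $c_2\le0$ it contradicts part (1) of \cite[Theorem 1]{CTU}. For instance, on the unit sphere of $\C\times\R$ the map
\[
(z,x)\longmapsto\big((2xz,2x^2-1),\,2\bar z\big)\in\Sp^2\times\C
\]
is a Hamiltonian stationary Lagrangian immersion. The exclusion of $c_2\le0$ in \cite[\S3.2]{CTU} uses the Bochner formula for $JH$ without the term in $|d\alpha|^2$, which does not vanish here. (We refer to the arXiv version.)
\end{remark}

Our second result includes singularities. By a \emph{conical sphere} we mean a nonconstant Lipschitz map $\Phi:\Sp^2\to M$ with the following two properties.
\begin{enumerate}
\item[(a)] Outside a finite set, $\Phi$ is smooth, weakly conformal and Lagrangian, and there is a smooth $1$-form $\alpha$ such that, in conformal coordinates,
\begin{equation}\label{tension}
\nabla_x\Phi_x+\nabla_y\Phi_y=J\big(\alpha(\partial_x)\Phi_x+\alpha(\partial_y)\Phi_y\big).
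\end{equation}
\item[(b)] The form $\alpha$ is integrable, and $d^*\alpha=0$ on $\Sp^2$ as a distribution.
\end{enumerate}
Each point has an integer \emph{Maslov index} $\lim\frac1{2\pi}\oint\alpha$, and $\Phi$ is smooth where it is zero (Proposition \ref{local}). The other points are the \emph{cone points}. Their models are the cones $e^{\sqrt{pq}\,s}(\sqrt q\,e^{ipt},\sqrt p\,e^{-iqt})$ of \cite{SW}, of index $p-q$, but we do not assume convergence to a cone.

Examples come from an interpolation problem. Let $c_1>\max\{c_2,0\}$. Choose an integer $m\ge1$, a set $I$ of $n\ge1$ integers $p$ with $p(p-m)>0$, and nonzero complex numbers $a=(a_p)_{p\in I}$. For $z=e^{s+it}$ put
\begin{gather*}
\kappa_p=\sqrt{p(p-m)},\qquad \mu_p=\frac{m-2p+2\kappa_p}{m},\\
C_p=c_1-\frac{kp}{m},\qquad E_p=a_pe^{\kappa_ps+ipt}.
\end{gather*}
We shall see that, up to a common factor, there is exactly one nonzero pair of polynomials $P,Q$ of degree at most $n$ such that, for all $p\in I$,
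\begin{equation}\label{interp}
Q(0)=0,\quad Q(\mu_p)=E_pP(\mu_p),\quad P(1/\mu_p)=-C_p\bar E_p\,Q(1/\mu_p).
\end{equation}
We define
\begin{equation}\label{Phima}
\Phi_{m,a}(z)=\Big(Q(1)/P(1),\ e^{imt}\,\overline{Q(-1)/P(-1)}\Big).
\end{equation}

\begin{theorem}\label{Th2}
Let $\Phi$ be a conical sphere with $r$ cone points in a simply connected non-Einstein homogeneous K\"ahler surface $M$. Then
\begin{enumerate}
\item $M=\Sigma_{c_1}\times\Sigma_{c_2}$ with $c_1>\max\{c_2,0\}$.
\item If $r\le1$, then $r=0$ and $\Phi$ is congruent to $\Phi_0\circ h$.
\item If $r=2$ or $r=3$, then $\Phi$ is congruent to some $\Phi_{m,a}\circ h$.
\end{enumerate}
Here $h:\Sp^2\to\Sp^2$ is holomorphic or antiholomorphic. Conversely, every $\Phi_{m,a}$ is a conical sphere whose cone points are $0$ and $\infty$. Their indices are $m,m$ if $C_p=0$ for some $p\in I$, and $m,-m$ otherwise.
\end{theorem}

\begin{remark}
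The case $I=\{p\}$ gives the rotational spheres
\[
\Phi_{m,a}=\left(\frac{(\mu_p+1)E_p}{\mu_p-C_p|E_p|^2},\ \frac{(\mu_p-1)e^{imt}\bar E_p}{\mu_p+C_p|E_p|^2}\right).
\]
\end{remark}

In Section 2 we exclude the contractible spaces with an expanding Liouville field, and we write the equations in a product as the flatness of a family of connections. This is a version of the formulation of H\'elein and Romon \cite{HR}. In Section 3.1 we use the two Hopf differentials discovered in \cite{CTU}. Instead of the Willmore functional, which is used there and requires two spherical factors, we integrate directly the equations given by their vanishing.

In Section 3.2 we study $\Phi_{m,a}$ by the interpolation method for multi-solitons (see Date \cite{D}). In Section 3.3 we show that for $r\le3$ the monodromy is abelian and is governed by a rational function of the spectral parameter. The first fact comes from the trace inequality that Umehara and Yamada \cite{UY} used for spherical metrics with three cone points. In Section 3.4 we recover (\ref{interp}) from the poles of that rational function.

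Finally, in Section 4 we use harmonic maps into a Berger sphere to show that the bound $r\le3$ is optimal.

\begin{theorem}\label{Th3}
If $c_1=3c_2>0$, there is a conical sphere in $\Sigma_{c_1}\times\Sigma_{c_2}$ with exactly four cone points which is not congruent to any $\Phi_0\circ h$ or $\Phi_{m,a}\circ h$.
\end{theorem}

We do not classify the spheres with $r\geq4$, nor the singular spheres in the two compact Einstein spaces.

\section{Preliminaries}

A simply connected homogeneous Riemannian $4$-manifold is a symmetric space or a Lie group with a left invariant metric \cite{BB}. Together with the classification of four-dimensional K\"ahler Lie algebras \cite{Ov}, this gives the known list: \emph{up to scale, the simply connected homogeneous K\"ahler surfaces are $\C P^2$, $\C H^2$, the products $\Sigma_{c_1}\times\Sigma_{c_2}$, and the $3$-symmetric space} $\mathbf F^4=\{x\in\R^4:x_2>0\}$, with
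\[
g=\frac{dx_1^2+dx_2^2}{x_2^2}+\frac{(dx_3+x_1dx_4)^2}{x_2}+x_2dx_4^2,\qquad
\omega=\frac{dx_1\wedge dx_2}{x_2^2}+dx_3\wedge dx_4 .
\]
We regard $TM$ as a complex bundle, with $J=i$. In a complex coordinate $z=x+iy$ on the surface we write
\[
i\alpha=2(b\,dz-\bar b\,d\bar z).
\]

\begin{proposition}\label{local}
Let $\Phi$ be a conical sphere in one of these spaces. In a coordinate centred at any point, $b=m/(4z)+O(1)$, where $m\in\Z$ is the Maslov index. Outside the cone points, $\Phi$ and $\alpha$ are real analytic, they satisfy (\ref{EL}), and the zeros of $d\Phi$ are isolated.
\end{proposition}

\begin{proof}
Where $\Phi$ and $\alpha$ are smooth, the zeros of $d\Phi$ are isolated by (\ref{tension}) and the Hartman--Wintner theorem \cite{HW}. Away from them, the unit section $\varepsilon=\Phi_x\wedge\Phi_y/|\Phi_x|^2$ of $\Lambda^2_\C\Phi^*TM$ satisfies the standard identity
\begin{equation}\label{eps}
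\nabla\varepsilon=i\alpha\,\varepsilon .
\end{equation}
Hence $d\alpha=-\Phi^*\rho$, and by continuity this also holds at the zeros. Being parallel for a smooth flat connection, $\varepsilon$ extends smoothly across them.

By (\ref{EL}), $b_{\bar z}$ is bounded on a punctured disc. So $b$ is the sum of a continuous function and an integrable holomorphic function on the punctured disc, and $b=m/(4z)+O(1)$ for some $m\in\C$. By (b) we have $\oint*\alpha=0$, so $m$ is real. By (\ref{eps}), the holonomy of $\Lambda^2_\C TM$ along the images of small circles tends to $e^{-2\pi im}$. These curves have lengths tending to zero, so $m\in\Z$.

If $m=0$, write $*\alpha=df$. Then (\ref{tension}) and $d\alpha=-\Phi^*\rho$ make $(\Phi,f)$ a Lipschitz weak solution, on the whole disc, of a semilinear elliptic system with analytic coefficients. Such solutions are analytic \cite{M}.
\end{proof}

\begin{proposition}\label{none}
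There are no conical spheres in $\C H^2$, in $\mathbf F^4$, or in $\Sigma_{c_1}\times\Sigma_{c_2}$ with $c_1,c_2\le0$.
\end{proposition}

\begin{proof}
Let $Z$ be a vector field with $\mathcal L_Z\omega=\omega$. The form $\Phi^*(Z\lrcorner\,\omega)$ is bounded and closed, so it equals $df$ with $f$ Lipschitz. Then
\begin{equation}\label{liouville}
\frac12\int\tr\Phi^*(\mathcal L_Zg)\,dA=-\int\langle2H,Z\rangle\,dA=\int df\wedge*\alpha=0 .
\end{equation}
No boundary terms appear at the cone points, because $\Phi$ and $f$ are Lipschitz, $\alpha=O(1/|z|)$ and $\oint*\alpha=0$.

The spaces $\C H^2$ and $\Sigma_c$, $c\le0$, have K\"ahler potentials with positive definite Hessian. These are multiples of $\delta^2$ or $\log\cosh(C\delta)$, where $\delta$ is the distance to a point. Taking for $Z$ the gradient of such a potential, or of the sum of two of them, we contradict (\ref{liouville}).

In $\mathbf F^4$ take $Z=-x_2\partial_2+\frac12(x_3\partial_3+x_4\partial_4)$. Then $\mathcal L_Z\omega=\omega$ and
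\[
\tfrac12\mathcal L_Zg=x_2^{-2}dx_1^2+x_2^{-1}(dx_3+x_1dx_4)^2 .
\]
By (\ref{liouville}), $x_1$ and $x_3+x_1x_4$ are constant along $\Phi$. So $\Phi$ is a holomorphic or antiholomorphic map of $\Sp^2$ into a noncompact surface, and is therefore constant.
\end{proof}

From now on $M=\Sigma_{c_1}\times\Sigma_{c_2}$ with $c_1>0$ and $k>0$, and $\Phi=(\phi,\psi)$. The holomorphic isometries of $\Sigma_c$ are the M\"obius maps given by
\[
G_c=\left\{\begin{pmatrix}f&-g\\ c\bar g&\bar f\end{pmatrix}:|f|^2+c|g|^2=1\right\},
\]
and $G_c$ is conjugate to $SU(2)$ if $c>0$. A \emph{frame} of a map $\phi$ into $\Sigma_c$ is a map $G$ into $G_c$ with $G\cdot0=\phi$. It determines a unit field $e$ along $\phi$, and
\[
d\phi=2\gamma\,e,\qquad\nabla e=iA\,e,\qquad G^{-1}dG=\begin{pmatrix}iA/2&\gamma\\-c\bar\gamma&-iA/2\end{pmatrix}.
\]
For the first component of $\Phi$ we write $\gamma=u\,dz+v\,d\bar z$, $\cJ=|u|^2-|v|^2$ and $\nabla=d+iA$.

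Define a unit field $e'$ along $\psi$ by $e\wedge e'=i\varepsilon$. The map $\Phi$ is weakly conformal and Lagrangian exactly when the coefficients of $dz$ and $d\bar z$ in $d\Phi$ are Hermitian orthogonal and have equal length. With (\ref{eps}) this gives
\begin{equation}\label{psi}
d\psi=2(-\bar v\,dz+\bar u\,d\bar z)e',\qquad\nabla e'=i(\alpha-A)e'.
\end{equation}
We have $\Phi^*\rho=4k\cJ\,dx\wedge dy$. So (\ref{tension}), (\ref{EL}) and the structure equations of $\Sigma_{c_1}$ become
\begin{equation}\label{S}
\nabla_{\bar z}u=\nabla_zv=bv-\bar bu,\qquad b_{\bar z}=-\frac k2\cJ,\qquad[\nabla_z,\nabla_{\bar z}]=2c_1\cJ .
\end{equation}

For $\mu\in\C^*$ put $\nu(\mu)=\frac14(2-\mu-\mu^{-1})$, $c(\mu)=c_1-k\nu(\mu)$ and
\begin{equation}\label{Omega}
\begin{gathered}
\Omega_\mu=\begin{pmatrix}\Lambda/2&u\,dz+\mu v\,d\bar z\\-c(\mu)(\mu^{-1}\bar v\,dz+\bar u\,d\bar z)&-\Lambda/2\end{pmatrix},\\
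\Lambda=iA+(\mu^{-1}-1)b\,dz-(\mu-1)\bar b\,d\bar z .
\end{gathered}
\end{equation}
In $d\Omega_\mu+\Omega_\mu\wedge\Omega_\mu$, the upper right entry and twice the upper left entry are $dz\wedge d\bar z$ times, respectively,
\begin{gather*}
\mu(\nabla_zv-bv+\bar bu)-(\nabla_{\bar z}u-bv+\bar bu),\\
[\nabla_z,\nabla_{\bar z}]-2c_1\cJ+(1-\mu^{-1})(b_{\bar z}+\tfrac k2\cJ)+(1-\mu)(\bar b_z+\tfrac k2\cJ).
\end{gather*}
Hence \emph{(\ref{S}) holds if and only if $d+\Omega_\mu$ is flat for all $\mu$}. Since $c(1)=c_1$ and $c(-1)=c_2$, the forms $\Omega_1$ and $\Omega_{-1}$ are the Maurer--Cartan forms of frames of $\phi$ and $\bar\psi$. Conversely, given a solution of (\ref{S}), integrating $\Omega_{\pm1}$ yields locally a map $(\phi,\psi)$, unique up to congruence. By (\ref{psi}) and (\ref{S}) it satisfies (a) and $d^*\alpha=0$.

Put $f^*(\mu)=\overline{f(1/\bar\mu)}$ and $\sigma=\diag(1,-1)$. We call a meromorphic matrix function of $\mu$ \emph{real} if it has the form $\left(\begin{smallmatrix}f&-g\\ cg^*&f^*\end{smallmatrix}\right)$ with $c=c(\mu)$. It suffices to check this on $|\mu|=1$. Real matrices form an $\R$-algebra, which contains $i\sigma$, the values of $\Omega$ on real vectors, and the parallel transports of $d+\Omega$.

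Near a cone point of index $m$ we use the coordinate $w=\log z=s+it$ and a frame which is a smooth function of $\phi$. Then $u$, $v$, $A$ and $b-m/4$ are $O(e^s)$. So are their derivatives, by interior elliptic estimates on unit squares. Thus, locally uniformly in $\mu$,
\begin{equation}\label{vac}
\begin{gathered}
\Omega=\Omega^0+O(e^s),\qquad\Omega^0=-\tfrac12\sigma\,d\vartheta,\\
\vartheta=\tfrac m4(\mu-\mu^{-1})s+im\nu(\mu)t .
\end{gathered}
\end{equation}
Let $\cM$ be the parallel transport around the circles $s=\text{const}$. It is a parallel endomorphism of determinant one, so its trace does not depend on the point. Letting $s\to-\infty$ we get
\begin{equation}\label{mon}
\cM=e^{i\pi m\nu\sigma}+O(e^s),\qquad\tr\cM=2\cos(\pi m\nu).
\end{equation}

\section{Proof of the Main Theorems}

Proposition \ref{none} gives the nonexistence statement in Theorem \ref{Th1} and part (1) of Theorem \ref{Th2}. The two compact Einstein cases of Theorem \ref{Th1} are the results of \cite{Y,CU} quoted above. The rest of the argument has four steps.

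\subsection{Hopf differentials and the sphere $\Phi_0$}

We first check that $\Phi_0=(\phi_0,\psi_0)$ is a solution. It takes values in $M$, since $|\psi_0|^2\le1/k$ and $1+c_2/k=c_1/k>0$. With $z=e^w$ and $w=s+it$,
\[
\phi_0=-\frac{e^{it}}{\sqrt k\sinh s},\qquad\psi_0=\frac{e^{-it}}{\sqrt k\cosh s}.
\]
The coordinate unit field of $\Sigma_c$ has $\gamma=d\zeta/(1+c|\zeta|^2)$ and connection form $-2c|\zeta|^2d\arg\zeta/(1+c|\zeta|^2)$. Put $\lambda=(c_1+c_2)/k>-1$ and $D=\cosh2s+\lambda$. In the coordinate $w$ we find
\begin{equation}\label{data}
u=\frac{e^{-s+it}}{\sqrt k\,D},\qquad v=\frac{e^{s+it}}{\sqrt k\,D},\qquad A=-\frac{4c_1}{kD}\,dt .
\end{equation}
Moreover $d\psi_0$ is as in (\ref{psi}), with connection form $-4c_2\,dt/(kD)$. So $\Phi_0$ is conformal and Lagrangian. It is an immersion by (\ref{data}) and, at the poles, by (\ref{Phi0}). By (\ref{eps}), $\alpha$ is the sum of the two connection forms. Thus $\alpha=-4\,dt/D$, which is coclosed because $D$ depends only on $s$.

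Now let $\Phi$ be any conical sphere. From (\ref{S}) we get $(u\bar v)_{\bar z}=-b\cJ$, and so
\begin{equation}\label{Theta}
\Theta=(b^2-ku\bar v)\,dz^2
\end{equation}
is holomorphic outside the cone points. At a cone point of index $m$ it has a double pole with leading coefficient $m^2/16$. A nonzero quadratic differential on $\Sp^2$ has at least four poles, counted with multiplicity. Hence $r\le1$ implies $r=0$ and $\Theta=0$, which we assume for the rest of this step.

If $b\equiv0$, then $u\bar v=\cJ=0$ and $\Phi$ is constant. So $b\ne0$ on a dense open set. There we put
\[
q=u/b,\qquad e^\varphi=k|q|^2,\qquad\delta=\nabla_zq/q .
\]
Then $v=\bar b/(k\bar q)$ and $\cJ=\frac2k|b|^2\sinh\varphi$, and (\ref{S}) gives in turn
\begin{gather*}
b_{\bar z}=-|b|^2\sinh\varphi,\qquad\nabla_{\bar z}q=\bar b(\cosh\varphi-1)q,\qquad\varphi_z=\delta+b(\cosh\varphi-1),\\
\delta_{\bar z}=\big(\bar b(\cosh\varphi-1)\big)_z-2c_1\cJ=\bar b\sinh\varphi\,(\delta-4c_1b/k).
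\end{gather*}
It follows that the quadratic differential $\Xi=(b\delta-2c_1b^2/k)\,dz^2$ is holomorphic where $b\neq0$. We also have
\[
b\delta=\frac bu\nabla_zu-b_z=b_z-\frac b{\bar v}\,\overline{\nabla_{\bar z}v},\qquad\min\{|b/u|,|b/v|\}\le\sqrt k .
\]
So $\Xi$ extends smoothly wherever $d\Phi\ne0$, and it is bounded near the branch points. Therefore it is holomorphic on $\Sp^2$, and vanishes.

This means that $\delta=2c_1b/k$, and so $\varphi_z=b(\cosh\varphi+\lambda)\ne0$. Differentiating, we obtain $\varphi_{z\bar z}=0$. On a small disc choose a complex coordinate $w=s+it$ with $\varphi=-2s$, and the frame for which $q=-e^{-\bar w}/\sqrt k$. Then $b=-1/D$ and $iA(\partial_w)=\delta$, so that $u,v,A$ are given by (\ref{data}). After a congruence, $\Phi=\Phi_0(e^w)$ on this disc.

The immersion $\Phi_0$ is injective except for $\Phi_0(0)=\Phi_0(\infty)$, where the two tangent planes differ. So its lift to the bundle of $2$-planes of $M$ is an analytic embedding. The lift of $\Phi$ is analytic outside the finitely many branch points. It maps a disc, and hence its whole domain, into the image of that embedding. Thus $\Phi=\Phi_0\circ h$ with $h$ holomorphic outside the branch points. Since $h$ has finite area, it is rational by Picard's theorem. If $\Phi$ is an immersion, then $h$ is a M\"obius map. This proves Theorem \ref{Th1} and part (2) of Theorem \ref{Th2}.

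\subsection{The spheres $\Phi_{m,a}$}

The $2n$ numbers $\mu_p^{\pm1}$, $p\in I$, are real, distinct and different from $0,\pm1$. At $\mu_p$ we have $m\nu=p$, $c=C_p$ and $\vartheta=\kappa_ps+ipt$. At $1/\mu_p$ the same holds with $-\kappa_p$ in place of $\kappa_p$. For a polynomial $P$ of degree at most $n$ write $\hat P=\mu^nP^*$, and put
\[
\Pi=\prod_{p\in I}(\mu-\mu_p),\qquad W=\begin{pmatrix}P&-Q\\ c\hat Q&\hat P\end{pmatrix}.
\]
The last two equations in (\ref{interp}) say that $W(\mu_p)$ annihilates the vector $(E_p,1)$. They imply that $W(1/\mu_p)$ annihilates $(1,-C_p\bar E_p)$.

The system (\ref{interp}) has $2n+1$ equations and $2n+2$ unknowns, so it has a nonzero solution. As $Q(0)=0$, $\det W$ is a polynomial of degree at most $2n$. Hence $\det W=\tau\Pi\hat\Pi$ with $\tau$ independent of $\mu$, that is,
\[
|P|^2+c|Q|^2=\tau|\Pi|^2\quad\text{on }|\mu|=1 .
\]
Since $c>0$ near $\mu=1$, we get $\tau>0$ and $(P(1),Q(1))\ne0$. For two solutions, $P_1Q_2-P_2Q_1$ has $2n+1$ zeros and so vanishes. Then a nontrivial combination of the two vanishes at $\mu=1$, and therefore identically. Thus the solutions form a line, and locally we can choose $(P,Q)$ smooth in $z$ with $\tau=1$.

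Let $Y=We^{\vartheta\sigma/2}$ and
\[
\Omega=-dY\,Y^{-1}=-dW\,W^{-1}+W\Omega^0W^{-1}.
\]
The zeros of $\det Y=\Pi\hat\Pi$ are simple. At these zeros the kernel of $Y$ is spanned by $(a_p,1)$ or $(1,-C_p\bar a_p)$, which do not depend on $z$. So $\Omega$ has no poles there, and is a traceless Laurent polynomial in $\mu$. It is real, because for $|\mu|=1$ the matrix $Y/(\mu^{n/2}|\Pi|)$ lies in $G_{c(\mu)}$.

The matrix $\mu^{-n}W$ is holomorphic and invertible at $\mu=\infty$. Hence $\Omega(\partial_w)=O(1)$ and $\Omega(\partial_{\bar w})=O(\mu)$ there. By reality, and since $c\sim k\mu/4$, we deduce that as $\mu\to0$
\[
\Omega_{11}(\partial_w)=O(\mu^{-1}),\qquad\Omega_{12}(\partial_w)=O(1),\qquad\Omega_{12}(\partial_{\bar w})=O(\mu).
\]
So $\Omega$ has the form (\ref{Omega}). It is flat by construction. Up to constant scalars, $Y^{-1}$ gives frames at $\mu=\pm1$, and $Y^{-1}\cdot0=e^{-\vartheta}Q/P$. Therefore $\Phi_{m,a}$ maps $\C^*$ into $M$ and satisfies (a) and $d^*\alpha=0$ there.

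It remains to examine the ends. As $s\to-\infty$, (\ref{interp}) tends to a system whose solutions are the multiples of $(\hat\Pi,0)$. As $s\to+\infty$, after dividing by the large coefficients, it tends to
\[
Q(0)=P(\mu_p)=0,\qquad Q(1/\mu_p)=0\ \text{ if }C_p\ne0,\qquad P(1/\mu_p)=0\ \text{ if }C_p=0 .
\]
At most one $C_p$ vanishes. The solutions again form a line, on which $Q=0$ if no $C_p$ vanishes and $P=0$ otherwise. The rank does not drop in either limit, and $\kappa_p>1$. So at each end $W$ can be chosen within $O(e^{-|s|})$, in $C^1$, of a diagonal or antidiagonal matrix independent of $z$. Accordingly $\Omega=\pm\Omega^0+O(e^{-|s|})$ on $|\mu|=1$, which means
\[
u,v=O(e^{-|s|}),\qquad\alpha=\pm m\,dt+O(e^{-|s|}).
\]
The minus sign occurs only in the antidiagonal case. Hence $\Phi_{m,a}$ is Lipschitz on $\Sp^2$ and (b) holds. It is not constant, because
\[
\frac{Q(1)}{P(1)}=\sum_{p\in I}\frac{\hat\Pi(\mu_p)L_p(1)}{\hat\Pi(1)}E_p+O\big(\max_p|E_p|^2\big)\quad\text{as }s\to-\infty,
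\]
where the $L_p$ are the Lagrange polynomials for the nodes $\{0\}\cup\{\mu_p\}$, and all the coefficients are nonzero. This proves the converse statement in Theorem \ref{Th2}.

\subsection{Monodromy around the cone points}

Let $\Phi$ have cone points $z_1,\dots,z_r$, with $r=2$ or $3$, and indices $m_j$. Reversing the orientation of $\Sp^2$ if necessary, we assume $m_1>0$. The map $\phi$ has a frame on the noncompact surface $S^*=\Sp^2\setminus\{z_j\}$, so the flat connections $d+\Omega_\mu$ are defined on $S^*$. A change of frame acts on them by a diagonal unitary gauge transformation independent of $\mu$. Let $\cM_j$ be the monodromy around $z_j$.

\begin{lemma}\label{abelian}
There are signs $\epsilon_j$ with $\sum\epsilon_jm_j=0$, and the monodromy group is abelian for every $\mu$.
\end{lemma}

\begin{proof}
For $r=2$ the group is cyclic, and $|m_1|=|m_2|$ by (\ref{mon}). For $r=3$ choose loops with $\cM_1\cM_2\cM_3=1$, and put $n_0=\frac12\sum|m_j|$ and $n_j=n_0-|m_j|$. Fricke's identity and (\ref{mon}) give, for the group commutator,
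\begin{equation}\label{fricke}
2-\tr[\cM_1,\cM_2]=4-\sum_{j=1}^3(\tr\cM_j)^2+\prod_{j=1}^3\tr\cM_j=16\prod_{j=0}^3\sin(\pi n_j\nu).
\end{equation}

Suppose $c_2>0$. On $|\mu|=1$ the function $\nu$ ranges over $[0,1]$ and $c(\mu)>0$. So the monodromy is conjugate into $SU(2)$, and (\ref{fricke}) is nonnegative. But $n_0\ge3/2$ and $|n_j|<n_0$ for $j\geq1$. Thus the last product changes sign at $\nu=1/n_0$ unless some $n_j$ is zero.

Suppose $c_2\le0$. Then $\psi$ is null-homotopic, so its signed area vanishes, and so does that of $\phi$ by the Lagrangian condition. Hence $2\pi\sum m_j=\int\Phi^*\rho=0$, and again some $n_j$ is zero.

In both cases the signs exist and (\ref{fricke}) vanishes identically. For $\mu$ on the unit circle near $1$, the commutator is conjugate to an element of $SU(2)$ of trace $2$, so it is the identity. By analyticity this holds for all $\mu$.
\end{proof}

Take $\epsilon_1=1$ and $m=\gcd(m_j)$, and let $h$ be a rational function with divisor $\sum(\epsilon_jm_j/m)z_j$. The differential $\Theta-\frac{m^2}{16}(dh/h)^2$ has at most three poles, all simple, so it vanishes. From now on we use $w=s+it=\log h$ as a coordinate, away from the critical points of $h$. Then $b^2-ku\bar v=m^2/16$, and for $|\mu|\ge1$
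\[
\Omega_\mu=\mu X\,d\bar w+O(1),\qquad X=\begin{pmatrix}-\bar b/2&v\\-k\bar u/4&\bar b/2\end{pmatrix},\qquad X^2=\frac{m^2}{64}.
\]
A punctured neighbourhood $U$ of $z_1$ is given by $s<s_0$ and $t\in\R/2\pi l\Z$, with $l=m_1/m$. On $U$, (\ref{vac}) holds with the present $m$ and error $O(e^{s/l})$. Fix also a line $L=\{t=t_0,\ s\in\R\}$ which avoids the critical points and runs from $z_1$ to a pole of $h$.

On $U$ and along $L$, the coefficients of $\Omega$ and their derivatives are bounded. Let $Y$ be a parallel vector and $Y_\pm=\frac12(1\pm8X/m)Y$. Then $|Y|^2$ is comparable with $|Y_+|^2+|Y_-|^2$ and, uniformly on $U\cup L$ and for $|\mu|\ge1$,
\begin{equation}\label{wkb}
\partial_sY_\pm=\mp\frac{m\mu}8Y_\pm+O(|Y|),\qquad\partial_tY_\pm=\pm\frac{im\mu}8Y_\pm+O(|Y|).
\end{equation}

By Lemma \ref{abelian}, each $\cM_j$ extends to a parallel endomorphism on all of $S^*$. By (\ref{mon}), the endomorphisms
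\[
N_j=\frac{\cM_j-\cos(\pi m_j\nu)}{i\sin(\pi m_j\nu)}
\]
are traceless and satisfy $N_j^2=1$. They commute and are meromorphic in $\mu\in\C^*$, so they agree up to constant signs. Put $N=N_1$. Then $iN$ is real, and $N\to\pm\sigma$ at each cone point, locally uniformly outside a discrete set of $\mu$.

\begin{lemma}\label{rational}
$N$ is rational in $\mu$ and holomorphic at $\infty$. Its poles are simple, and those in $\C^*$ are of the form $\mu_p^{\pm1}$ with $p\in\Z$ and $p(p-m)>0$.
\end{lemma}

\begin{proof}
Let $\mu_0\in\C^*$ be a pole; this does not depend on the point of $S^*$. All the numbers $m_j\nu(\mu_0)$ are integers, hence so is $p=m\nu(\mu_0)$. The leading Laurent coefficient of $N$ at $\mu_0$ is parallel, and it is nilpotent because $N^2=1$. By Cauchy's formula it tends to zero at every cone point. Writing it as $\det(Y,\cdot)\,Y$, we obtain a nonzero parallel vector $Y$ along $L$ which tends to zero at both ends.

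If $|\mu_0|=1$, then $\Omega^0(\partial_s)$ is skew-Hermitian and $\partial_s\log|Y|=O(e^{s/l})$ as $s\to-\infty$, a contradiction. So $p\notin[0,m]$ and $\mu_0=\mu_p^{\pm1}$. The pole is simple because $\nu'(\mu_0)\ne0$. For real $\mu_0$ of large modulus, (\ref{wkb}) shows that $|Y_+|^2-|Y_-|^2$ is strictly monotone along $L$, which is again a contradiction. So the poles do not accumulate at $\infty$. By reality they do not accumulate at $0$ either.

The second equation in (\ref{wkb}) gives $|\cM_1|\le Ce^{\pi m_1|\operatorname{Im}\mu|/4}$ on $U$, for $|\mu|\ge1$. On the large closed curves in $|\mu|>1$ where $m_1|\nu|\in\Z+\frac12$, we have $|\sin(\pi m_1\nu)|\ge C^{-1}e^{\pi m_1|\operatorname{Im}\mu|/4}$. By the maximum principle, $N$ is bounded near $\infty$. By reality it has at most a simple pole at $0$.
\end{proof}

Thus $N$ takes values in a fixed finite-dimensional space of rational functions. Consequently the estimate $N=\sigma+O(e^{s/l})$ on $U$ holds locally uniformly on $\C^*\cup\{\infty\}$ minus the poles.

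\subsection{Recovering the sphere from its monodromy}

We construct on $U$ a real matrix $\chi$ such that
\begin{equation}\label{chi}
d\chi+\Omega\chi=\chi\Omega^0,\qquad\chi\to1\quad\text{as }s\to-\infty .
\end{equation}
Let $\mu$ vary in a compact subset of $\C^*$ without poles of $N$. The matrix $K=\frac12(1+N\sigma)$ is invertible for $s\ll0$, and $NK=K\sigma$. Since $N$ is parallel, the form
\[
\Delta=K^{-1}dK+K^{-1}\Omega K-\Omega^0
\]
is diagonal and $O(e^{s/l})$. It is closed by flatness. So $\chi=K\exp(-\int_{-\infty}\Delta)$ is well defined and real, and it solves (\ref{chi}). It extends to $U$ by that linear equation, is holomorphic in $\mu$ off the poles of $N$, and has determinant one.

After shrinking $U$, the matrix $K$ is also invertible near $\mu=\infty$. There the coefficient of $\mu$ in $\Delta$ is $(K^{-1}XK+\frac m8\sigma)\,d\bar w$, with $K=K(\infty)$. The matrix $K^{-1}XK$ is diagonal, has eigenvalues $\pm m/8$, and tends to $-m\sigma/8$ as $s\to-\infty$. So this coefficient is zero, and $\Delta$ is holomorphic at $\infty$. By the maximum principle its decay is uniform there. Hence $\chi$ is holomorphic at $\infty$.

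Next let $\mu_0\in\C^*$ be a pole of $N$, and let $\chi_1,\chi_2$ be the columns of $\chi$. The vectors $e^{\vartheta/2}\chi_1$ and $e^{-\vartheta/2}\chi_2$ are parallel and span the eigenlines of $N$. These lines depend meromorphically on $\mu$, so they extend across $\mu_0$. On the universal cover of $U$ we can therefore write
\[
e^{\vartheta/2}\chi_1=Y_1/\beta_1(\mu),\qquad e^{-\vartheta/2}\chi_2=Y_2/\beta_2(\mu),
\]
where $Y_1,Y_2$ are parallel, holomorphic near $\mu_0$ and nowhere zero. The function $\beta_1$ is the limit of the first entry of $e^{-\vartheta/2}Y_1$ as $s\to-\infty$, uniformly on small circles about $\mu_0$. So it is holomorphic at $\mu_0$, and so is $\beta_2$. Moreover
\[
\det(Y_1,Y_2)=\beta_1\beta_2,\qquad\frac{1+N}2=\frac{\det(\,\cdot\,,Y_2)\,Y_1}{\beta_1\beta_2}.
\]
The pole of $N$ is simple, so $\beta_1\beta_2$ has a simple zero at $\mu_0$. In particular $Y_2$ is a constant multiple of $Y_1$ at $\mu_0$.

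If $\beta_2(\mu_0)=0$, then $\chi_1$ is regular at $\mu_0$, $\chi_2$ has a simple pole, and
\begin{equation}\label{res}
\operatorname{Res}_{\mu_0}\chi_2=B\,e^{\vartheta}\chi_1\big|_{\mu_0}
\end{equation}
for a constant $B\ne0$. As $s\to-\infty$, Cauchy's formula shows that the residue tends to $0$ and $\chi_1$ tends to $(1,0)$. Hence $e^\vartheta\to0$, which means that $\mu_0=\mu_p$ for some $p$. In the same way, $\beta_1(\mu_0)=0$ can only happen at a point $1/\mu_p$.

We have shown that $\chi=\left(\begin{smallmatrix}f&-g\\ cg^*&f^*\end{smallmatrix}\right)$ is meromorphic on $\C^*\cup\{\infty\}$ and finite at $\infty$. So $f$ and $g$ are rational and finite at $0$ and $\infty$, and $g(0)=0$. Let $I$ be the set of those $p$ for which $\chi_2$ has a pole at $\mu_p$. Then $g$ has poles only at the $\mu_p$, and $f$ only at the $1/\mu_p$, with $p\in I$. If $I$ were empty, then $g=0$, $\Omega$ would be diagonal, and $\Phi$ would be constant. So $n=\#I\ge1$.

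The functions $P=\hat\Pi f$ and $Q=\Pi g$ are polynomials of degree at most $n$, with $Q(0)=0$, and $W=\chi\diag(\hat\Pi,\Pi)$. Let $B_p$ be the constant in (\ref{res}) at $\mu_p$. Then $W(\mu_p)$ annihilates $(E_p,1)$, where
\[
a_p=-B_p\,\Pi'(\mu_p)/\hat\Pi(\mu_p)\neq0 .
\]
Thus $(P,Q)$ is a nonzero solution of (\ref{interp}).

At $\mu=\pm1$ the inverse of $\chi e^{\vartheta\sigma/2}$ has Maurer--Cartan form $\Omega_{\pm1}$, and it maps $0$ to $e^{-\vartheta}Q\hat\Pi/(P\Pi)$. As $|\hat\Pi/\Pi|=1$ there, $\Phi$ is congruent to $\Phi_{m,a}\circ h$ on $U$. Both maps are analytic on $S^*$, so the congruence holds everywhere. This completes the proof of Theorem \ref{Th2}.

\section{A sphere with four cone points}

To prove Theorem \ref{Th3} we scale so that $c_1=1$ and $k=2/3$. Identify $G_1=SU(2)$ with $\Sp^3\subset\C^2$ through the second column $Z$. The projection to $\Sigma_1$ is $\varpi(Z)=Z_1/Z_2$, and the connection form is $A=2i(\bar Z_1dZ_1+\bar Z_2dZ_2)$. We give $\Sp^3$ the $U(2)$-invariant Berger metric $\varpi^*g_{\Sigma_1}+kA^2$.

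For a map $F$ from a Riemann surface to $\Sp^3$, put $\phi=\varpi\circ F$ and $\alpha=kF^*A$. Then $|dF|^2=|d\phi|^2+|\alpha|^2/k$ and $d\alpha=-k\phi^*\omega_{\Sigma_1}$. Vertical variations of the energy give $d^*\alpha=0$. A horizontal variation $V$ changes $\alpha$ by $-k\omega_{\Sigma_1}(V,d\phi)$, and gives (\ref{tension}) for $\phi$. Thus \emph{$F$ is harmonic if and only if $(\phi,\alpha)$ solves (\ref{S})}.

Let $\Gamma=PSL_2(\Z)=\langle S,T\mid S^2=(ST)^3=1\rangle$ act on the half-plane $y>0$, where $T$ is the translation $x\mapsto x+1$. Put
\[
\varrho(S)=\frac1{\sqrt3}\begin{pmatrix}-1&\sqrt2\\\sqrt2&1\end{pmatrix},\qquad\varrho(T)=\diag(e^{5\pi i/6},e^{-\pi i/2}).
\]
The eigenvalues of $\varrho(S)$ are $1,-1$, and those of $\varrho(S)\varrho(T)$ are $1,e^{-2\pi i/3}$. So $\varrho$ is a representation of $\Gamma$ in $U(2)$, and its elliptic elements have fixed points in $\Sp^3$.

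Consider curves in $\Sp^3$ with $Z(x+1)=\varrho(T)Z(x)$. We claim that the minimum of $\int_0^1|Z'|^2$ is $k\pi^2$, and that it is attained only by
\begin{equation}\label{loops}
Z(x)=(0,e^{i\theta-i\pi x/2}),\qquad\theta\in\R .
\end{equation}
A minimizer is a geodesic. So $A(Z')$ is constant, and $\varpi(Z)$ is a point or a circle run at constant speed. This projection is invariant under $\zeta\mapsto e^{4\pi i/3}\zeta$, so $\xi=|Z_1|^2$ is constant. Hence $Z_j(x)=Z_j(0)e^{i\theta_jx}$, with $\theta_1\equiv5\pi/6$ and $\theta_2\equiv-\pi/2$ modulo $2\pi$. The energy is
\[
4\xi(1-\xi)(\theta_1-\theta_2)^2+4k\big(\xi\theta_1+(1-\xi)\theta_2\big)^2 .
\]
This is strictly concave in $\xi$ because $k<1$. Comparing the values at $\xi=0$ and $\xi=1$ proves the claim.

Let $\mathcal F$ be the standard fundamental domain of $\Gamma$. For $\varrho$-equivariant maps $F$ of class $W^{1,2}_{\rm loc}$ define
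\[
\mathcal E(F)=\int_{\mathcal F\cap\{y\le2\}}|dF|^2+\int_2^\infty\Big(\int_0^1|dF|^2dx-k\pi^2\Big)dy .
\]
By the claim, $\mathcal E$ is an increasing limit of nonnegative weakly lower semicontinuous functionals. It is finite for some $F$: take $F$ constant near each elliptic point and equal to (\ref{loops}) for $y\ge2$, and extend it using that $\Sp^3$ is simply connected. Hence there is a minimizer $F$. It is smooth and harmonic away from the elliptic points by Morrey's theorem \cite{M}. It is also smooth at them, since isolated singularities of finite energy are removable \cite{SU}.

As $\mathcal E(F)<\infty$, on any fixed strip the energy per unit height of the translates $F(x,y+y_0)$ tends to $k\pi^2$ when $y_0\to\infty$. So their weak limits are the maps (\ref{loops}), and the convergence is strong in $W^{1,2}_{\rm loc}$. By the small energy estimate of \cite{SU} it is smooth. In the coordinate $s+it=2\pi i(x+iy)/3$ we conclude that $\phi\to0$, $d\phi\to0$ and $\alpha\to dt$ as $s\to-\infty$. Therefore
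\[
\phi_{ss}+\phi_{tt}-i\phi_t=o(1)\,|d\phi| .
\]

By equivariance, $\phi$ contains only Fourier modes $e^{ipt}$ with $p\equiv2\pmod3$. For these, $p^2-p\ge\max\{2,p^2/2\}$. Let $f(s)=\|\phi\|^2$, with norms taken in $L^2(dt)$. For $s\ll0$ we obtain
\[
\tfrac12f''\ge(1-o(1))\big(\|\phi_s\|^2+2\|\phi\|^2\big)\ge|f'| .
\]
So $f$ is convex, $f'\ge0$, and $e^{-2s}f'$ is nondecreasing. It follows that $f=O(e^{2s})$, and elliptic estimates give $d\phi=O(e^s)$.

The congruence subgroup $\Gamma(3)$ is the normal closure of $T^3$, and $\varrho(T)^3$ is a scalar matrix. Hence $\phi$ and $\alpha$ descend to the quotient of the half-plane by $\Gamma(3)$. This is a sphere with four punctures, permuted transitively by $\Gamma$, and $e^{s+it}$ is a coordinate at one of them. By the preceding estimates, $\phi$ is Lipschitz and $\alpha$ is integrable. At each puncture $\oint*\alpha=0$ and $\oint\alpha\to2\pi$. In particular $\int d\alpha\ne0$, so $\phi$ is not constant.

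The derivation of (\ref{mon}) uses only these facts and (\ref{S}). So the monodromy of $d+\Omega_{-1}$ around each puncture has trace $-2$. As it lies in the compact group $G_{c_2}$, it equals $-1$. Thus $\psi$ is single valued, and it is Lipschitz because $|d\psi|=|d\phi|$. We have obtained a conical sphere $\Phi=(\phi,\psi)$ with four cone points, all of index $1$.

This sphere is not congruent to $\Phi_0\circ h$, which has no cone points. If it were congruent to $\Phi_{m,a}\circ h$, its indices would be multiples of $m$, so $m=1$. But then $C_p=1-2p/3\ne0$ for every integer $p$, and $\Phi_{m,a}\circ h$ has indices of both signs. This proves Theorem \ref{Th3}.

\end{document}
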